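\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{Separation and uniqueness for the viscous\\ Cahn--Hilliard equation with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliott and Garcke constructed weak solutions of the viscous Cahn--Hilliard equation with degenerate mobility and logarithmic potential. Whether these solutions are unique, and whether they avoid the pure phases, has remained open. We address both questions in every space dimension when the viscosity $\alpha$, the temperature $\theta$ and the capillarity $\gamma$ satisfy $\alpha\theta>\gamma$. Every weak solution separates instantaneously from the pure phases and becomes smooth. It is unique if $1/(1-u_0^2)\in L^p$ for some $p>d/2$. In dimensions $d\le3$ it converges to a single equilibrium. The proofs rest on a shift of the chemical potential that turns the fourth-order equation into a heat equation coupled with an elliptic problem. This system has invariant intervals exactly when $\alpha\theta>\gamma$.
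\end{abstract}

\section{Introduction}

We study phase separation in a binary mixture that fills a bounded domain $\Omega\subset\RR^d$. The concentration $u$ takes values in $[-1,1]$, and diffusion stops in the pure phases $u=\pm1$. We show that, if the viscosity is not too small, the resulting fourth-order equation obeys a maximum principle, and we draw the consequences.

\head{The system we investigate} The concentration and the \emph{chemical potential} $\mu$ satisfy
\begin{subequations}\label{sys}
\begin{gather}
\partial_tu=\dive(m(u)\nabla\mu),\qquad \mu=\alpha\,\partial_tu-\gamma\Delta u+\psi'(u)\quad\text{in }\Omega\times(0,\infty),\\
\partial_nu=m(u)\,\partial_n\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad u(0)=u_0\quad\text{in }\Omega .
\end{gather}
\end{subequations}
The capillarity $\gamma>0$ comes from the Cahn--Hilliard energy \cite{CH}. The viscous term, with $\alpha>0$, was introduced by Novick-Cohen \cite{NC} and derived from a microforce balance by Gurtin \cite{Gu}. The thermodynamically natural mobility and free energy are
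\begin{equation}\label{model}
m(r)=1-r^2,\qquad
\psi(r)=\frac\theta2\bigl[(1+r)\ln(1+r)+(1-r)\ln(1-r)\bigr]-\frac{\theta_c}2r^2,
\end{equation}
with $\theta,\theta_c>0$.

\head{The open problem} Elliott and Garcke \cite{EG} proved that \eqref{sys}--\eqref{model} has a weak solution with $|u|\le1$, both for $\alpha=0$ and for $\alpha>0$. They left open uniqueness and the behaviour of the sets $\{u=\pm1\}$. For $\alpha=0$, the recent paper \cite{CGR} still lists uniqueness, propagation of regularity and long-time dynamics as open. To our knowledge the same is true for every $\alpha>0$, even for smooth data with $|u_0|<1$. The difficulty is that the equation loses its parabolicity if $u$ reaches $\pm1$, and no comparison principle is available to prevent this.

\head{Earlier work} For constant mobility and $\alpha>0$, separation from the pure phases was proved by Miranville and Zelik \cite{MZ}. Variable but non-degenerate mobilities are treated in \cite{Sc}. For the degenerate \emph{nonlocal} equation, which is of second order, uniqueness and separation are due to Gajewski and Zacharias \cite{GZ} and to Londen and Petzeltov\'a \cite{LP}.

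The closest result we know is that of Schimperna and Zelik \cite{SZ}. They consider a viscous equation of thin-film type and prove instantaneous positivity, and hence uniqueness for positive times. Their potential must have an inverse-power singularity of sufficiently high order. This excludes \eqref{model}, where $\psi$ is bounded and $m\psi''$ stays finite.

\head{Results} Our structural assumption is that $\alpha\,m\psi''$ exceeds $\gamma$ near the pure phases. For \eqref{model} it reads
\begin{equation}\label{threshold}
\alpha\theta>\gamma .
\end{equation}
For fixed viscosity and temperature, \eqref{threshold} holds as soon as the interfaces are thin enough. If $m\psi''\to\infty$ at the pure phases, the assumption holds for all $\alpha,\gamma>0$.

Under this assumption we prove that \emph{every} weak solution is smooth and separated from $\pm1$ for $t>0$, even if the datum contains regions of pure phase. We prove uniqueness for all data separated from $\pm1$. For \eqref{model} we also prove it whenever $1/(1-u_0^2)\in L^p(\Omega)$ with $p>d/2$. The exponent $d/2$ is the critical one for the scaling $1-|u|\sim|x|^2\sim t$.

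Two cases are not settled here. One is the range $\alpha\theta\le\gamma$, which contains the non-viscous equation. Our maximum principle is false in this range (Remark~\ref{sharp}). The other is uniqueness for data outside the above class. For such data we show only that two solutions cannot branch at a positive time.

\head{The shifted chemical potential} The scheme of the proof comes from Bonetti, Colli and Tomassetti \cite{BCT}. They treat $\gamma=0$ and constant mobility, with an additional non-smooth dissipation. At each time they obtain the chemical potential from an elliptic problem, and they view the constitutive law as an evolution equation for $u$ driven by that potential. An $L^\infty$ bound on the potential then confines $u$ by comparison, so that a truncation of the nonlinearity is never active.

For $\gamma>0$ the elliptic problem is $\mu-\alpha\dive(m(u)\nabla\mu)=\psi'(u)-\gamma\Delta u$, and the term $\Delta u$ seems to block this scheme. However, if $\Phi''=1/m$, then $\Delta u=\dive(m(u)\nabla\Phi'(u))$ involves the same elliptic operator. Set
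\begin{equation}\label{nu}
\nu:=\mu-\frac\gamma\alpha\Phi'(u),\qquad g:=\psi'-\frac\gamma\alpha\Phi'.
\end{equation}
Then the equations in \eqref{sys} become
\begin{subequations}\label{new}
\begin{gather}
\alpha\,\partial_tu-\gamma\Delta u=\nu-g(u),\label{heat}\\
\nu-\alpha\dive(m(u)\nabla\nu)=g(u).\label{ell}
\end{gather}
\end{subequations}
By \eqref{ell}, $\nu$ is an average of the values of $g(u)$, however degenerate $m(u)$ may be. Condition \eqref{threshold} says that $g$ increases near $\pm1$. So the right-hand side of \eqref{heat} pushes extreme values of $u$ back.

For constant mobility, reductions to a nonlocal second-order equation are classical \cite{ES}. The shift \eqref{nu} is similar in spirit to the effective velocity of Bresch and Desjardins \cite{BD}. To use it for weak solutions, we test with monotone functions of the potential, as Novick-Cohen and Pego \cite{NP} and Plotnikov \cite{Pl} did for $\gamma=0$.

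\medskip
Section~\ref{s2} contains the assumptions and the statements. In Section~\ref{s3} we prove separation and regularity for arbitrary weak solutions. Section~\ref{s4} is devoted to continuous dependence and uniqueness, and Section~\ref{s5} to existence and long-time behaviour.

\section{Notation, assumptions, and main results}\label{s2}

Let $d\ge1$, and let $\Omega\subset\RR^d$ be bounded, connected and of class $C^\infty$. We put
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{z\in H^2(\Omega):\partial_nz=0\},
\]
and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We assume that $\alpha,\gamma>0$ and that
\begin{subequations}\label{hyp}
\begin{gather}
m\in C^1([-1,1])\cap C^\infty(-1,1),\quad m>0\ \text{in }(-1,1),\quad m(\pm1)=0,\label{hm}\\
\psi\in C^\infty(-1,1),\qquad \liminf_{|r|\to1}\alpha\,m(r)\psi''(r)>\gamma,\label{hpsi}\\
u_0\in V,\quad |u_0|\le1,\quad \psi(u_0)\in L^1(\Omega),\quad u_\Omega:=\frac1{|\Omega|}\iO u_0\in(-1,1).\label{hdata}
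\end{gather}
\end{subequations}
By \eqref{hpsi}, $\psi$ is convex near $\pm1$, and $\psi(\pm1)\in(-\infty,+\infty]$ denotes its limit there.

Let $\Phi''=1/m$ with $\Phi(0)=\Phi'(0)=0$, and define $g$ by \eqref{nu}. Then
\begin{equation}\label{gprime}
g'=\frac{\alpha\,m\psi''-\gamma}{\alpha\,m}.
\end{equation}
Since $m(r)\le C(1-r^2)$, we see that $g'>0$ near $\pm1$ and that $g(r)\to\pm\infty$ as $r\to\pm1$. We call $k\in(0,1)$ \emph{admissible} if
\begin{equation}\label{adm}
g'(r)>0\ \text{ for }k\le|r|<1,\qquad g(-k)\le g(r)\le g(k)\ \text{ for }|r|\le k.
\end{equation}
Every $k$ close enough to $1$ is admissible.

\head{Definition of solutions} A function $u$ with $|u|\le1$ and $u(0)=u_0$ is a \emph{weak solution} of \eqref{sys} if there is a flux $J$ with the following properties. For every $T>0$,
\begin{equation}\label{class}
u\in H^1(0,T;H)\cap L^2(0,T;W),\qquad J\in L^2(0,T;H^d).
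\end{equation}
Moreover, set
\[
\omega:=\alpha\,\partial_tu-\gamma\Delta u,\qquad \mu:=\omega+\psi'(u)\ \text{ on }\{|u|<1\}.
\]
Then, for a.e.\ $t>0$,
\begin{subequations}\label{weak}
\begin{gather}
\iO\partial_tu\,\varphi=\iO J\cdot\nabla\varphi\qquad\text{for all }\varphi\in V,\label{mass}\\
\nabla\bigl(\zeta(u)\mu\bigr)=\mu\,\zeta'(u)\nabla u-\frac{\zeta(u)}{m(u)}J\quad\text{in }\mathcal D'(\Omega),\quad\text{for all }\zeta\in C_c^\infty(-1,1).\label{flux}
\end{gather}
\end{subequations}

Equation \eqref{flux} says that $J=-m(u)\nabla\mu$ where $|u|<1$. No energy inequality is required. In \cite{EG} the flux is characterized by the space-time integral form of
\[
\iO J\cdot\eta=\iO\omega\dive(m(u)\eta)-\iO(m\psi'')(u)\nabla u\cdot\eta
\]
for bounded tangential fields $\eta$ of class $H^1$ in space. The choice $\eta=\zeta(u)\eta_0/m(u)$, with $\eta_0$ smooth and compactly supported, gives \eqref{flux}. Hence our results apply to the viscous solutions of \cite{EG}.

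\begin{theorem}[Existence, separation and uniqueness]\label{T1}
Assume \eqref{hyp}. Then \eqref{sys} has a weak solution, and the following statements hold.
\begin{itemize}
\item[\rm(i)] Let $k>|u_\Omega|$ be admissible. There is a constant $C$, depending only on $\Omega$, $\gamma/\alpha$, $k$ and $u_\Omega$, such that every weak solution satisfies
\begin{equation}\label{sep}
1-\|u(t)\|_\infty\ge(1-k)\exp\bigl(-Ct^{-1-d/4}\bigr)\qquad\text{for all }t>0.
\end{equation}
Moreover, $u,\mu\in C^\infty(\overline\Omega\times(0,\infty))$, and all their derivatives are bounded on $\overline\Omega\times[\tau,\infty)$ for each $\tau>0$.
\item[\rm(ii)] If $k$ is admissible and $|u_0|\le k$, then the weak solution is unique and $|u|\le k$. Two solutions whose data $u_{01},u_{02}$ obey this bound satisfy
\begin{equation}\label{cd}
\|u_1(t)-u_2(t)\|_2\le e^{Rt}\|u_{01}-u_{02}\|_2\qquad\text{for all }t\ge0,
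\end{equation}
where $R$ depends only on $\alpha,\gamma,m,\psi$ and $k$.
\end{itemize}
\end{theorem}

Part (ii) covers every datum with $\|u_0\|_\infty<1$. The next theorem allows the datum to touch the pure phases. Its additional assumptions on $m$ and $\psi$ hold for \eqref{model}.

\begin{theorem}[Uniqueness for non-separated data]\label{T2}
Besides \eqref{hyp}, assume that $m'(\pm1)\ne0$, that $m\psi''$ is bounded, and that
\begin{equation}\label{Lp}
\iO(1-u_0^2)^{-p}<\infty\qquad\text{for some }p>d/2 .
\end{equation}
Then the weak solution is unique.
\end{theorem}

\begin{corollary}[Convergence to equilibrium]\label{C1}
Assume \eqref{hyp}. Let $d\le3$, and let $\psi$ be real analytic in $(-1,1)$. Then every weak solution converges in $C^\infty(\overline\Omega)$, as $t\to\infty$, to a function $u_\infty\in W$ such that $\|u_\infty\|_\infty<1$ and $-\gamma\Delta u_\infty+\psi'(u_\infty)$ is constant.
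\end{corollary}

\section{Basic estimates}\label{s3}

Throughout this section $u$ is an arbitrary weak solution. The letters $C$ and $c$ denote positive constants that may change from line to line. The assumptions are invariant under $u\mapsto-u$, with $m$ and $\psi$ reflected, so it suffices to prove upper bounds for $u$.

\head{Weak form of the elliptic problem} Fix a time at which $u\in W$ and \eqref{weak} holds. We first recall an inequality of Bernis and Lions--Villani type \cite{Be,LV}:
\begin{equation}\label{bernis}
\int_{\{|u|<1\}}\frac{|\nabla u|^4}{(1\pm u)^2}\le C\|D^2u\|_2^2 .
\end{equation}
Indeed, for a smooth positive $z$ with $\partial_nz=0$, an integration by parts gives
\[
\iO\frac{|\nabla z|^4}{z^2}=\iO\frac{|\nabla z|^2\Delta z+2D^2z\,\nabla z\cdot\nabla z}{z}
\le C\Bigl(\iO\frac{|\nabla z|^4}{z^2}\Bigr)^{1/2}\|D^2z\|_2 .
\]
Apply this to $1\pm u+\varepsilon$, regularized by the Neumann heat semigroup, and use Fatou's lemma. Since $\nabla u=0$ a.e.\ on $\{|u|=1\}$, \eqref{bernis} also shows that $\nabla u\in L^4$.

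Now put
\[
\nu:=\omega+g(u)\ \text{ on }\{|u|<1\},\qquad Y:=-J-\frac\gamma\alpha\nabla u\in H^d .
\]
From \eqref{mass} and the definition of $\omega$ we obtain
\begin{equation}\label{divY}
\iO\omega\,\varphi=-\alpha\iO Y\cdot\nabla\varphi\qquad\text{for all }\varphi\in V .
\end{equation}
By \eqref{flux}, $\zeta(u)\nu\in W^{1,4/3}(\Omega)\cap H$ for every $\zeta\in C_c^\infty(-1,1)$, and
\begin{equation}\label{gradnu}
\nabla(\zeta(u)\nu)=\nu\,\zeta'(u)\nabla u+\frac{\zeta(u)}{m(u)}\,Y .
\end{equation}
Relations \eqref{divY}--\eqref{gradnu} are the weak form of \eqref{ell}. We cannot use $\nu$ as a test function, because it is undefined in the pure phases and $Y/\sqrt{m(u)}$ is not known to be square integrable. The next lemma gets around this.

\head{Entropy inequality}

\begin{lemma}\label{L1}
Let $k$ be admissible. Let $h:[-1,1]\to\RR$ be Lipschitz and nondecreasing, with $h=0$ on $[-1,k]$. Then
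\[
\iO\omega\,h(u)\le0\qquad\text{for a.e.\ }t>0 .
\]
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $h=h(1)$ on $[r_1,1]$ for some $r_1\in(k,1)$. Put $s_0:=g(k)$ and $s_1:=g(r_1)$. By \eqref{adm} there is a Lipschitz nondecreasing function $S:\RR\to[0,h(1)]$ such that
\[
S\circ g=h\ \text{ in }(-1,1),\qquad S=0\ \text{ on }(-\infty,s_0],\qquad S=h(1)\ \text{ on }[s_1,\infty).
\]
Let $\chi:\RR\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<2\delta<1-r_1$ define
\[
\chi_\delta(r):=\chi\Bigl(\frac{1-|r|}\delta\Bigr),\qquad
\varphi_\delta:=\chi_\delta(u)S(\nu)+(1-\chi_\delta(u))h(u).
\]
In what follows $\nu$ is always multiplied by a factor supported in $\{|u|\le1-\delta\}$. We may therefore replace it by $\zeta(u)\nu$, where $\zeta=1$ near $[-1+\delta,1-\delta]$. The function $h$ is locally constant where $\chi_\delta\neq1$, so \eqref{gradnu} gives
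\[
\nabla\varphi_\delta=\chi_\delta(u)S'(\nu)\frac{Y}{m(u)}+\chi_\delta'(u)\bigl(S(\nu)-h(u)\bigr)\nabla u .
\]
In particular $\varphi_\delta\in V$. Since $S$ is monotone,
\[
\omega\,(\varphi_\delta-h(u))=\chi_\delta(u)\,(\nu-g(u))\,\bigl(S(\nu)-S(g(u))\bigr)\ge0 .
\]
We use $\varphi_\delta$ in \eqref{divY} and drop the nonpositive term containing $S'|Y|^2$. This yields
\begin{equation}\label{Ipm}
\iO\omega\,h(u)\le-\alpha(I_++I_-),\qquad
I_\pm:=\int_{A_\pm}\chi_\delta'(u)\bigl(S(\nu)-h(u)\bigr)Y\cdot\nabla u,
\end{equation}
where $A_\pm:=\{\delta\le1\mp u\le2\delta\}$.

It remains to show that $I_\pm\to0$ as $\delta\to0$. Introduce the Lipschitz functions
\[
\Sigma_+(s):=\int_{s_1}^s\bigl(S-h(1)\bigr),\qquad \Sigma_-(s):=\int_{s_0}^sS .
\]
On $A_\pm$ we have $S(\nu)-h(u)=\Sigma_\pm'(\nu)$. On $A_+$ we have $g(u)\ge s_1$, hence $(s_1-\nu)^+\le|\omega|$. On $A_-$ we have $g(u)\le s_0$, hence $(\nu-s_0)^+\le|\omega|$. Therefore
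\begin{equation}\label{Sigma}
|\Sigma_\pm(\nu)|\le h(1)\,|\omega|\qquad\text{on }A_\pm .
\end{equation}
Let $P_\pm$ be a primitive of the function that equals $m\chi_\delta'$ for $\pm r>0$ and vanishes otherwise. By \eqref{hm}, $|P_\pm'|\le C$ and $|P_\pm''|\le C/\delta$. Hence $P_\pm(u)\in W\cap W^{1,4}(\Omega)$, and
\[
|\Delta P_\pm(u)|\le C\Bigl(|\Delta u|+\frac{|\nabla u|^2}{1\mp u}\Bigr)\ \text{ on }A_\pm,\qquad \Delta P_\pm(u)=0\ \text{ elsewhere}.
\]
By \eqref{bernis}, $\|\Delta P_\pm(u)\|_2\le C\|u\|_{H^2(\Omega)}$ uniformly in $\delta$. Since $\Sigma_\pm(\zeta(u)\nu)$ belongs to $W^{1,4/3}(\Omega)\cap H$, we may integrate by parts:
\[
I_\pm=\iO\nabla\Sigma_\pm(\nu)\cdot\nabla P_\pm(u)=-\iO\Sigma_\pm(\nu)\,\Delta P_\pm(u).
\]
By \eqref{Sigma}, $|I_\pm|\le C\|u\|_{H^2(\Omega)}\|\omega\|_{L^2(A_\pm)}$. This tends to zero because $|A_\pm|\to0$.
\end{proof}

Let $G$ be convex on $[-1,1]$, with Lipschitz derivative, and let $G=0$ on $[-1,k]$. We multiply $\alpha\,\partial_tu-\gamma\Delta u=\omega$ by $G'(u)$ and apply Lemma~\ref{L1} to obtain
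\begin{equation}\label{entropy}
\ddt\iO G(u)+\frac\gamma\alpha\iO G''(u)|\nabla u|^2\le0 .
\end{equation}
The mobility has disappeared from this inequality. The choice $G(r)=((r-k)^+)^2$ and its mirror image show that
\begin{equation}\label{inv}
|u_0|\le k\quad\Longrightarrow\quad|u|\le k .
\end{equation}

\head{Separation estimate for the concentration} Fix an admissible $k>|u_\Omega|$. By \eqref{mass} the mean of $u$ is conserved. Since $1+u\ge0$, it follows that
\[
|\{u(t)\le k\}|\ge\frac{k-u_\Omega}{1+k}\,|\Omega|\qquad\text{for all }t\ge0.
\]
So the Poincar\'e and Nash inequalities hold, with constants independent of $t$, for all $f\in V$ that vanish on $\{u(t)\le k\}$:
\begin{equation}\label{nash}
\|f\|_2\le C\|\nabla f\|_2,\qquad \|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\,\|f\|_1^{4/d}.
\end{equation}

Let $Z$ be continuous on $[-1,1]$, zero on $[-1,k]$, and smooth, increasing and convex on $[k,1]$. Put $z:=Z(u)$. We claim that
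\begin{equation}\label{smooth}
\|z(t)\|_\infty\le C(t-s)^{-d/4}\|z(s)\|_2\qquad\text{for }0\le s<t,
\end{equation}
with $C$ independent of $Z$. This follows from the iteration of Nash and Moser \cite{Na,Mo}. For $q\ge2$, inequality \eqref{entropy} with $G=Z^q$ gives
\[
\ddt\|z\|_q^q+\frac{2\gamma}\alpha\|\nabla z^{q/2}\|_2^2\le0 .
\]
In particular, all these norms are nonincreasing. Put
\[
q_j:=2^{j+1},\qquad y_j:=\|z\|_{q_j},\qquad t_j:=t-2^{-j}(t-s),\qquad j\ge0.
\]
For $j\ge1$ we apply \eqref{nash} to $f=z^{q_j/2}$ and find
\[
\ddt\,y_j^{q_j}\le-c\,\bigl(y_j^{q_j}\bigr)^{1+2/d}\,y_{j-1}^{-2q_j/d}.
\]
Integration over $(t_{j-1},t_j)$ yields
\[
y_j(t_j)\le\Bigl(\frac{C\,2^j}{t-s}\Bigr)^{d/(2q_j)}y_{j-1}(t_{j-1}).
\]
Since $\sum_{j\ge1}d/(2q_j)=d/4$ and $\sum_{j\ge1}j/q_j<\infty$, the claim \eqref{smooth} follows.

Now choose
\[
Z(r):=\Bigl(\ln\frac{1-k+\varepsilon}{1-r+\varepsilon}\Bigr)^+,\qquad\varepsilon>0 .
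\]
On $(k,1)$ we have $Z''=(Z')^2$, hence $(Z^2)''\ge2Z(Z')^2$. By \eqref{entropy} with $G=Z^2$, \eqref{nash} and H\"older's inequality,
\[
\ddt\|z\|_2^2\le-c\|\nabla z^{3/2}\|_2^2\le-c\|z\|_3^3\le-c\|z\|_2^3 .
\]
Therefore $\|z(t)\|_2\le C/t$, independently of $z(0)$ and of $\varepsilon$. Then \eqref{smooth} with $s=t/2$ gives $\|z(t)\|_\infty\le Ct^{-1-d/4}$. Letting $\varepsilon\to0$, and arguing symmetrically near $-1$, we obtain \eqref{sep}.

If \eqref{Lp} holds, we can instead take
\[
Z(r):=\bigl((1-r+\varepsilon)^{-p/2}-(1-k+\varepsilon)^{-p/2}\bigr)^+ .
\]
Then $\|z(0)\|_2$ is bounded uniformly in $\varepsilon$, and \eqref{smooth} with $s=0$ gives
\begin{equation}\label{power}
1-\|u(t)\|_\infty\ge c\,t^\sigma\quad\text{for }0<t\le1,\qquad\text{where }\sigma:=\frac d{2p}<1 .
\end{equation}

\head{$\mathbf{L^\infty}$ estimate for the shifted potential} By \eqref{sep}, for $t>0$ we may choose $\zeta=1$ on the range of $u(t)$. Then \eqref{divY}--\eqref{gradnu} show that $\nu\in V$ and
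\begin{equation}\label{ellw}
\iO\nu\varphi+\alpha\iO m(u)\nabla\nu\cdot\nabla\varphi=\iO g(u)\varphi\qquad\text{for all }\varphi\in V .
\end{equation}
The weak maximum principle gives
\begin{equation}\label{nubound}
\operatorname{ess\,inf}g(u)\le\nu\le\operatorname{ess\,sup}g(u),\qquad
\|\omega\|_\infty\le2K,\qquad\text{where }K:=\|g(u)\|_\infty .
\end{equation}
Next we test \eqref{ellw} by $\nu\varphi^2$, with $\varphi\in V\cap L^\infty(\Omega)$. By Young's inequality and \eqref{nubound},
\begin{equation}\label{cacc}
\iO m(u)|\nabla\nu|^2\varphi^2\le4K^2\iO m(u)|\nabla\varphi|^2+\frac{4K^2}\alpha\iO\varphi^2 .
\end{equation}
In the uniqueness proofs this inequality takes the place of a pointwise bound on $\nabla\nu$.

\head{Regularity} Fix $\tau>0$. For $t\ge\tau/2$, the values of $u$ lie in a fixed compact subset of $(-1,1)$, and the right-hand side $\omega$ of \eqref{heat} is bounded. The $L^q$ theory of the heat equation \cite[Chapter~IV]{LSU} bounds $u$ in $W^{2,1}_q(\Omega\times(t,t+1))$ for every $q<\infty$, uniformly for $t\ge\tau$.

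Let $\ell>0$ be a non-integer. By the Schauder estimates and the implicit function theorem, the map $u\mapsto\nu$ defined by \eqref{ellw} is of class $C^\infty$ from $\{u\in C^\ell(\overline\Omega):\|u\|_\infty<1\}$ to $C^\ell(\overline\Omega)$. Its derivatives are bounded on bounded sets on which $\|u\|_\infty$ stays away from $1$. Thus $\omega=\nu-g(u)$ inherits the H\"older regularity of $u$ in space and time. Repeated use of the parabolic Schauder estimates for \eqref{heat} now gives the regularity asserted in Theorem~\ref{T1}(i).

\section{Continuous dependence and uniqueness}\label{s4}

Let $u_1,u_2$ be weak solutions. We write $m_i:=m(u_i)$ and $g_i:=g(u_i)$, and a bar denotes a difference, as in $\bar u:=u_1-u_2$ and $\bar m:=m_1-m_2$. Then
\begin{equation}\label{diff}
\alpha\,\partial_t\bar u-\gamma\Delta\bar u=\bar\omega=\bar\nu-\bar g .
\end{equation}
Subtracting the two equations \eqref{ellw} and testing by $\bar\nu$, we find for $t>0$
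\[
\|\bar\nu\|_2^2+\alpha\iO m_1|\nabla\bar\nu|^2=\iO\bar g\,\bar\nu-\alpha\iO\bar m\,\nabla\nu_2\cdot\nabla\bar\nu .
\]
Young's inequality gives $\|\bar\nu\|_2^2\le\|\bar g\|_2^2+\frac\alpha2\iO\bar m^2m_1^{-1}|\nabla\nu_2|^2$, and therefore
\begin{equation}\label{omegabar}
\|\bar\omega\|_2^2\le4\|\bar g\|_2^2+\alpha\iO\frac{\bar m^2}{m_1}|\nabla\nu_2|^2 .
\end{equation}

\head{Separated data} Suppose that $|u_{0i}|\le k$ with $k$ admissible. By \eqref{inv}, $|u_i|\le k$. On $[-k,k]$ the functions $g$ and $m$ are Lipschitz and $m$ is bounded away from zero. Hence \eqref{omegabar}, together with \eqref{cacc} for $u_2$ and $\varphi=\bar u$, gives $\|\bar\omega\|_2\le C\|\bar u\|_V$. Testing \eqref{diff} by $\bar u$, we get
\[
\frac\alpha2\ddt\|\bar u\|_2^2+\gamma\|\nabla\bar u\|_2^2\le C\|\bar u\|_V\|\bar u\|_2\le\gamma\|\nabla\bar u\|_2^2+C\|\bar u\|_2^2 .
\]
Gronwall's lemma yields \eqref{cd}, and with it Theorem~\ref{T1}(ii). In view of \eqref{sep}, it also follows that two weak solutions which agree at some positive time agree at all later times.

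\head{Proof of Theorem~\ref{T2}} Let $u_1,u_2$ have the same datum $u_0$, satisfying \eqref{Lp}. By the last observation it suffices to show that $\bar u=0$ on some interval $[0,t_0]$.

The assumptions of the theorem and \eqref{gprime} give
\begin{equation}\label{lin}
c(1-r^2)\le m(r)\le C(1-r^2),\qquad |g'(r)|\le\frac C{1-r^2}.
\end{equation}
Put $L(t):=\ln(e/t)$. From \eqref{lin}, \eqref{power} and \eqref{nubound} we infer that
\begin{equation}\label{logb}
\|g_i(t)\|_\infty+\|\omega_i(t)\|_\infty\le CL(t)\qquad\text{for a.e.\ }t\in(0,1).
\end{equation}
Let $v$ solve $\alpha\,\partial_tv=\gamma\Delta v$, with $\partial_nv=0$ and $v(0)=u_0$. Duhamel's formula and \eqref{logb} give
\begin{equation}\label{close}
\|u_i(t)-v(t)\|_\infty\le Ct\,L(t).
\end{equation}
Since $\sigma<1$, this bound is much smaller than $t^\sigma$ for small $t$. Hence, by \eqref{power}, there is $t_0\in(0,1]$ such that the functions $f_\pm:=1\pm v$ satisfy
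\begin{equation}\label{comp}
\tfrac12(1\pm u_i)\le f_\pm\le\tfrac32(1\pm u_i),\qquad f_\pm\ge c\,t^\sigma\qquad\text{for }0<t\le t_0 .
\end{equation}
In particular, $m_1$, $m_2$ and $f_+f_-$ are comparable on $(0,t_0]$.

We measure $\bar u$ with the weights $1/f_\pm$. Define
\[
\varphi_\pm:=\frac{\bar u}{f_\pm},\qquad \varphi:=\varphi_++\varphi_-=\frac{2\bar u}{f_+f_-},
\]
\[
\mathcal E:=\sum_\pm\iO f_\pm\varphi_\pm^2,\qquad \mathcal D:=\sum_\pm\iO f_\pm|\nabla\varphi_\pm|^2 .
\]
Using \eqref{diff}, the heat equation for $f_\pm$ and the identity $\nabla\bar u=f_\pm\nabla\varphi_\pm+\varphi_\pm\nabla f_\pm$, we compute
\[
\frac\alpha2\ddt\iO\frac{\bar u^2}{f_\pm}
=\iO\varphi_\pm(\gamma\Delta\bar u+\bar\omega)-\frac\gamma2\iO\varphi_\pm^2\Delta f_\pm
=\iO\varphi_\pm\bar\omega-\gamma\iO f_\pm|\nabla\varphi_\pm|^2 .
\]
Summing over the two signs gives
\begin{equation}\label{rel}
\frac\alpha2\ddt\mathcal E+\gamma\mathcal D=\iO\bar\omega\,\varphi .
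\end{equation}
By \eqref{lin} and \eqref{comp},
\[
|\bar g|\le C|\varphi|,\qquad\frac{\bar m^2}{m_1}\le Cm_2\varphi^2,\qquad
\iO m_2|\nabla\varphi|^2\le C\mathcal D,\qquad\|\varphi\|_2^2\le Ct^{-\sigma}\mathcal E .
\]
Hence \eqref{omegabar}, \eqref{cacc} and \eqref{logb} yield
\[
\|\bar\omega\|_2^2\le CL(t)^2\bigl(\mathcal D+\|\varphi\|_2^2\bigr).
\]
We insert this in \eqref{rel} and absorb $\mathcal D$ by Young's inequality:
\[
\ddt\mathcal E\le CL(t)^2\|\varphi\|_2^2\le CL(t)^2\,t^{-\sigma}\mathcal E .
\]
The coefficient $L(t)^2t^{-\sigma}$ is integrable on $(0,t_0)$. Moreover, \eqref{close} and \eqref{comp} give $\mathcal E(t)\le Ct^{2-\sigma}L(t)^2$, which tends to zero as $t\to0$. By Gronwall's lemma, $\mathcal E=0$ on $(0,t_0]$. \qed

\section{Existence of solutions and long-time behaviour}\label{s5}

\head{Separated data} Let $|u_0|\le k$ with $k$ admissible. As in \cite{BCT}, we solve a truncated problem and then show that the truncation is inactive.

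Put $T_k(r):=\max\{-k,\min\{r,k\}\}$. For $w\in H$, let $\nu[w]\in V$ solve \eqref{ellw} with $T_kw$ in place of $u$, and set
\[
\mathcal N(w):=\nu[w]-g(T_kw).
\]
By the maximum principle and \eqref{adm}, we have $g(-k)\le\nu[w]\le g(k)$. So $\mathcal N$ has bounded range in $L^\infty(\Omega)$, and
\begin{equation}\label{sign}
\mathcal N(w)\le0\ \text{ on }\{w\ge k\},\qquad\mathcal N(w)\ge0\ \text{ on }\{w\le-k\}.
\end{equation}
The map $\mathcal N:H\to H$ is continuous. Indeed, if $w_j\to w$ in $H$, then $\nu[w_j]$ is bounded in $V$, and every weak limit point solves the problem that defines $\nu[w]$.

Fix $T>0$. To $w\in L^2(0,T;H)$ we associate the solution $u$ of
\[
\alpha\,\partial_tu-\gamma\Delta u=\mathcal N(w),\qquad\partial_nu=0,\qquad u(0)=u_0 .
\]
This map is continuous on $L^2(0,T;H)$. Its range is bounded in $H^1(0,T;H)\cap L^2(0,T;W)$, hence relatively compact. Schauder's theorem gives a fixed point $u$. Testing its equation by $(u-k)^+$ and by $-(u+k)^-$, and using \eqref{sign}, we find that $|u|\le k$. So $u$ and $\nu=\nu[u]$ solve \eqref{new}. With
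\[
\mu:=\nu+\frac\gamma\alpha\Phi'(u),\qquad J:=-m(u)\nabla\mu,
\]
we obtain a weak solution on $(0,T)$. By the uniqueness argument of Section~\ref{s4}, these solutions fit together to a solution on $(0,\infty)$.

Define the free energy
\[
E(u):=\iO\Bigl(\frac\gamma2|\nabla u|^2+\psi(u)\Bigr).
\]
Testing \eqref{mass} by $\mu$ and by $\Phi'(u)$ gives the energy and entropy identities of \cite{EG}:
\begin{gather}
\ddt E(u)+\alpha\|\partial_tu\|_2^2+\iO m(u)|\nabla\mu|^2=0,\label{energy}\\
\ddt\iO\Bigl(\Phi(u)+\frac\alpha2|\nabla u|^2\Bigr)+\gamma\|\Delta u\|_2^2=-\iO\psi''(u)|\nabla u|^2 .\label{EGent}
\end{gather}

\head{General data} Let $u_0$ satisfy \eqref{hdata}. Choose admissible numbers $k_j\uparrow1$, and let $u_j$ be the solution with datum $T_{k_j}u_0$.

The functions $\psi$, $\psi''$ and $\psi-\frac\gamma\alpha\Phi$ are bounded below. Moreover, $\psi$ increases near $1$ and decreases near $-1$. Hence $E(T_{k_j}u_0)$ and $\iO\Phi(T_{k_j}u_0)$ are bounded. By \eqref{energy} and \eqref{EGent}, the pairs $(u_j,J_j)$ are bounded in the spaces \eqref{class}.

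Along a subsequence, and for every $T$, these pairs converge weakly in those spaces to some $(u,J)$. By the Aubin--Lions lemma, $u_j\to u$ strongly in $L^2(0,T;V)$ and almost everywhere. In \eqref{flux}, the weakly convergent sequences $\omega_j$ and $J_j$ are multiplied by $\zeta(u_j)$, $\zeta'(u_j)\nabla u_j$ or $\zeta(u_j)/m(u_j)$, and these factors converge strongly in $L^2$. The remaining terms converge strongly. So we can pass to the limit in \eqref{weak}, and $u$ is a weak solution. This completes the proof of Theorem~\ref{T1}. \qed

\head{Proof of Corollary~\ref{C1}} By Theorem~\ref{T1}(i), the orbit $\{u(t):t\ge1\}$ is uniformly separated from $\pm1$ and bounded in every space $C^\ell(\overline\Omega)$. Put $\Lambda:=\|\partial_tu\|_2+\|\nabla\mu\|_2$. Then \eqref{energy} gives
\[
-\ddt E(u)\ge c\Lambda^2\qquad\text{for }t\ge1 .
\]
So there are times $t_j\to\infty$ such that $\Lambda(t_j)\to0$ and $u(t_j)\to u_\infty$ in $C^\infty(\overline\Omega)$. The limit $u_\infty$ is a stationary state as in the statement, and $E(u(t))$ decreases to $E(u_\infty)$.

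We use the \L{}ojasiewicz--Simon inequality \cite[Section~6]{AW}. It states that, for $d\le3$ and analytic $\psi$, there are $\vartheta\in(0,1/2]$ and $\rho,C>0$ such that
\[
|E(z)-E(u_\infty)|^{1-\vartheta}\le C\inf_{\lambda\in\RR}\|-\gamma\Delta z+\psi'(z)-\lambda\|_2
\]
for all $z\in W$ with mean $u_\Omega$ and $\|z-u_\infty\|_{H^2(\Omega)}\le\rho$. For $z=u(t)$ the right-hand side is at most $C\Lambda$, by the Poincar\'e inequality.

If $E(u(t))=E(u_\infty)$ at some time, the solution is stationary afterwards. Otherwise,
\[
\|\partial_tu\|_2\le-C\,\ddt\bigl(E(u)-E(u_\infty)\bigr)^\vartheta
\]
as long as $u(t)$ stays in the above neighbourhood. Integrate from $t_j$ and interpolate between $H$ and $C^3(\overline\Omega)$. For large $j$, we see that $u(t)$ never leaves the neighbourhood after $t_j$. Hence $\|\partial_tu\|_2$ is integrable at infinity, and $u(t)\to u_\infty$ in $H$. By interpolation, the convergence holds in $C^\infty(\overline\Omega)$. \qed

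\begin{remark}\label{sharp}\rm
For the model \eqref{model}, condition \eqref{threshold} is also necessary for some interval $[-k,k]$ with $0<k<1$ to be invariant. Indeed, suppose that $\alpha\theta\le\gamma$. Then
\[
g'(r)=\frac{\alpha\theta-\gamma}{\alpha(1-r^2)}-\theta_c<0 .
\]
Take a smooth nonconstant $u_0$ with $|u_0|\le k$ and $u_0=k$ near an interior point $x_0$. Assume that a weak solution satisfies $|u|\le k$ on some time interval $(0,T)$.

The derivation of \eqref{ellw} for such a solution does not use \eqref{threshold}. So $\omega$ is bounded, and $u$ is continuous on $\overline\Omega\times[0,T]$. By De Giorgi's estimate for \eqref{ellw}, $\nu$ is continuous there as well. Now $g(u_0)\ge g(k)$, and equality does not hold identically. The strong maximum principle gives $\nu(x_0,0)>g(k)$, that is, $\omega(x_0,0)>0$. By Duhamel's formula,
\[
u(x_0,t)=k+\frac t\alpha\,\omega(x_0,0)+o(t)>k
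\]
for small $t>0$, which is a contradiction.

This argument does not show that solutions reach the pure phases when $\alpha\theta\le\gamma$. That question remains open.
\end{remark}

\end{document}
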